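\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Boussinesq equations with vertical viscosity]
{A short construction of H\"older continuous periodic solutions of the
Boussinesq equations with vertical viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Tao and Zhang: the
three-dimensional Boussinesq equations with vertical viscosity have nonzero
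H\"older continuous periodic solutions with compact support in time and smooth
pressure. A substitution removes the temperature and the vertical velocity, and
the remaining system is solved by an iteration made of local, explicit formulas.
The solutions depend on the vertical variable, their pressure is zero, and all
four H\"older exponents of the original theorem are improved.
\end{abstract}

\maketitle

\section{Introduction}

The Boussinesq equations describe an incompressible fluid driven by buoyancy and
are a basic model of the atmosphere and the ocean \cite{Ma}. When viscosity and
heat diffusion act in the vertical direction only, they read
\begin{equation}\label{e:B}
\begin{cases}
\partial_t v+\dv(v\otimes v)+\nabla p-\partial_{zz}v=\theta e_3,\\
\dv v=0,\\
\partial_t\theta+\dv(\theta v)-\partial_{zz}\theta=0.
\end{cases}
\end{equation}
The unknowns are the velocity $v$, the pressure $p$ and the temperature $\theta$.
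They are functions of $t\in\R_+=(0,\infty)$ and
$(x,y,z)\in\T^3=(\R/2\pi\Z)^3$, and $e_3=(0,0,1)$. A continuous triple
$(v,p,\theta)$ is a \emph{weak solution} if it satisfies \eqref{e:B} in the sense
of distributions.

For the Euler equations, nonzero weak solutions with compact support in time go
back to Scheffer \cite{Sc} and Shnirelman \cite{Sh}. De Lellis and Sz\'ekelyhidi
brought convex integration to the subject \cite{DS1,DS2}. They later obtained
continuous and H\"older continuous dissipative flows \cite{DS3,DS4} by an
iteration modelled on that of Nash \cite{Na}. This line of work led to Isett's
proof of Onsager's conjecture \cite{Is}. Isett and Vicol \cite{IV} showed that
the iteration can also be run with plane waves, one direction at a time.

Vertical viscosity can be overcome by using waves whose fast oscillation is
horizontal. With this idea Luo and Xin \cite{LX} treated the Prandtl system and
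the Navier--Stokes equations with vertical viscosity, without temperature. They
reached every exponent below $\frac1{21}$ in space-time and below $\frac1{10}$ in
the vertical variable. Tao and Zhang \cite{TZ} treated \eqref{e:B}. Related later
results concern the inviscid Boussinesq equations \cite{MNY}, the two-dimensional
equations with thermal diffusion \cite{LTZ}, and generalised solutions of the
primitive and Prandtl equations \cite{BMT}.

Write $f\in C^\alpha$ if $f$ is $\alpha$-H\"older continuous in $(t,x,y,z)$, and
$f\in C^\alpha_z$ if it is $\alpha$-H\"older continuous in $z$, uniformly in
$(t,x,y)$. The main theorem of \cite{TZ} gives, for each small $\varepsilon>0$, a
nonzero weak solution of \eqref{e:B} with compact support in time and
\begin{equation}\label{e:TZ}
v\in C^{\frac1{55}-\varepsilon}\cap C_z^{\frac1{19}-\varepsilon},\qquad
\theta\in C^{\frac1{45}-\varepsilon}\cap C_z^{\frac1{15}-\varepsilon},\qquad
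p\in C^\infty .
\end{equation}
As is stressed there, the solutions of interest are those that depend on $z$. We
prove the following.

\begin{theorem}\label{t:main}
For every $0<\beta<\frac1{10}$ the system \eqref{e:B} has a weak solution
$(v,p,\theta)\in C_c(\R_+\times\T^3)$ with
\[
v,\ \theta\in C^{\beta/3}\cap C^\beta_z,\qquad p\equiv0 .
\]
At time $t=\frac52$, each of $\theta$, $v_1$, $v_3$ takes both signs on every
vertical circle $\{(x,y)\}\times\T$. In particular, $v$ and $\theta$ are nonzero
and depend on $z$.
\end{theorem}

\begin{remark}
The choice $\beta=\frac1{15}$ already gives \eqref{e:TZ} for all small
$\varepsilon$ at once.
\end{remark}

\begin{remark}
Three things shorten the proof.
\begin{enumerate}
\item We take $p=0$, $\theta=v_1$ and $v_3=tv_1$. The equations for $\theta$ and
$v_3$ then follow from the equation for $v_1$. There is no temperature
perturbation and no temperature stress, and the error has three components
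instead of the nine in \cite{TZ}.
\item The old velocity and stress enter the new waves only through their values
at grid points. No mollification and no estimates for compositions are needed,
and one $C^1$ norm carries the induction.
\item The waves are exact second derivatives in $y$, so the divergence is
inverted by a differential operator. This replaces the nonlocal operators and the
stationary phase expansions.
\end{enumerate}
The iteration of \cite{TZ} applies to general pairs $(v,\theta)$. Ours applies
only to pairs of the form in (1), which is all that the theorem requires.
\end{remark}

\begin{remark}
No outside result is used, but much of the method is borrowed. The iteration on a
stress error, with phases carried by a locally constant velocity, is from
\cite{DS3,DS4}. Removing one rank-one term at a time is from \cite{Na,IV}. Giving
neighbouring waves different frequencies follows \cite{IV,TZ}. Horizontal phases,
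a separate vertical length scale and an unchanged pressure are from
\cite{LX,TZ}, which are the closest earlier works. Local potentials and freezing
on a grid are standard for bounded solutions \cite{DS1,DS2}, and waves localized
in small cells appear in \cite{IO,LX}. We have not found the substitution (1) in
the literature.
\end{remark}

\section{Setup and plan of the paper}

Set
\[
D_1=\partial_x+t\partial_z,\qquad D_2=\partial_y,\qquad
D=(D_1,D_2),\qquad D^\perp=(D_2,-D_1).
\]
For an $\R^2$-valued function $u$ and a $2\times2$ matrix-valued function $R$,
let $D\cdot u=\sum_jD_ju_j$ and $(D\cdot R)_i=\sum_jD_jR_{ij}$. The operators
$D_1$ and $D_2$ annihilate functions of $t$ alone. They commute with each other,
so $D\cdot D^\perp=0$. We shall never need to interchange $D_1$ and $\partial_t$.

\begin{lemma}[Reduction]\label{l:red}
Let $u\in C(\R\times\T^3;\R^2)$ be a distributional solution of
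\begin{equation}\label{e:red}
\partial_tu+D\cdot(u\otimes u)-\partial_{zz}u=0,\qquad D\cdot u=0 .
\end{equation}
Then $v=(u_1,u_2,tu_1)$, $p=0$, $\theta=u_1$ is a weak solution of \eqref{e:B}.
\end{lemma}

\begin{proof}
For every continuous $f$ we have $\dv(fv)=D\cdot(fu)$. In particular $\dv v=0$.
Put $\mathcal Lf=\partial_tf+\dv(fv)-\partial_{zz}f$. By \eqref{e:red},
$\mathcal Lu_1=\mathcal Lu_2=0$, and these are the equations for $v_1$, $v_2$ and
$\theta$. Finally,
$\mathcal Lv_3=\mathcal L(tu_1)=t\mathcal Lu_1+u_1=\theta$.
\end{proof}

\begin{definition}
An \emph{approximate solution} is a pair $(u,R)$ of smooth functions on
$\R\times\T^3$, with values in $\R^2$ and in the symmetric $2\times2$ matrices,
such that
\begin{equation}\label{e:stress}
\partial_tu+D\cdot(u\otimes u)-\partial_{zz}u=D\cdot R,\qquad D\cdot u=0 .
\end{equation}
\end{definition}

\subsection{Norms and the main proposition}

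Vectors and matrices carry the Euclidean norm, and $\|f\|_0$ is the supremum of
$|f|$ over space and time. For $\sigma\ge1$ put
\[
[f]_\sigma=\sigma^{-3}\|\nabla_{t,x,y}f\|_0+\sigma^{-1}\|\partial_zf\|_0,
\qquad \|f\|_\sigma=\|f\|_0+[f]_\sigma .
\]
Thus $\sigma$ is a vertical frequency, and $\sigma^3$ is the frequency in the
other variables. Clearly
\begin{equation}\label{e:norm}
\|fg\|_\sigma\le\|f\|_\sigma\|g\|_\sigma,\qquad
[f]_\tau\le\frac\sigma\tau\,[f]_\sigma\quad\text{for }\tau\ge\sigma .
\end{equation}
For a compact interval $I$, we write $I^r$ for its closed $r$-neighbourhood. A
function is \emph{supported in $I$} if it vanishes for $t\notin I$.

\begin{proposition}\label{p:main}
There is an absolute constant $A$ with the following property. Let
$\sigma\ge N\ge4$ be integers, and let $(u,R)$ be an approximate solution
supported in $I\subset[1,4]$ with
\begin{equation}\label{e:hyp}
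\|u\|_0\le3,\qquad [u]_\sigma\le N^{-1},\qquad \|R\|_\sigma\le N^{-2}.
\end{equation}
Then there is an approximate solution $(\tilde u,\tilde R)$ supported in
$I^{2/N}$ with
\begin{equation}\label{e:concl}
\|\tilde u-u\|_{N^3\sigma}\le AN^{-1},\qquad
\|\tilde R\|_{N^3\sigma}\le AN^{-3}.
\end{equation}
\end{proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{t:main}]
\textbf{Step 1. Parameters.}
Since $\beta<\frac1{10}$, we can fix $s>7$ with $\beta(s+3)<1$. Since $s>7$, we
can fix $\gamma$ with $\frac{s+2}{s-1}<\gamma<\frac32$. For an integer $N_0\ge4$
define
\[
N_{q+1}=\lceil N_q^\gamma\rceil,\qquad \sigma_q=\lceil N_q^s\rceil,\qquad
\tau_q=N_q^3\sigma_q\qquad(q\ge0).
\]
We have $1<\gamma<\frac32$ and $2+\gamma+s<\gamma s$. Hence, if $N_0$ is large,
then $N_{q+1}\ge2N_q$ and
\begin{equation}\label{e:par}
AN_{q+1}^2\le N_q^3,\qquad
(A+1)N_q^2N_{q+1}\sigma_q\le\sigma_{q+1},\qquad
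(A+2)\sum_{j\ge0}N_j^{-1}\le\frac12
\end{equation}
for all $q$. In particular $\tau_q\le\sigma_{q+1}$.

\textbf{Step 2. The initial pair.}
Fix $\eta_0\in C_c^\infty((2,3))$ with $0\le\eta_0\le1$ and
$\eta_0(\frac52)=1$. Let $n=N_0^3$ and
\[
u^{0}=\eta_0(t)\cos(ny+z)\,\Big(1,-\frac tn\Big).
\]
Since $(1,-t/n)\cdot D(ny+z)=0$, both $D\cdot u^0$ and $D\cdot(u^0\otimes u^0)$
vanish. Moreover $(\partial_t-\partial_{zz})u^0=g(t)\cos(ny+z)$, where
$g=(g_1,g_2)$ and $g'$ are bounded independently of $n$. Therefore
\eqref{e:stress} holds with
\[
R^0=\frac{\sin(ny+z)}{n}
\begin{pmatrix}0&g_1\\ g_1&g_2-tg_1/n\end{pmatrix}.
\]
As $\sigma_0\ge n$, we have $\|u^0\|_0\le2$ and
$[u^0]_{\sigma_0}+\|R^0\|_{\sigma_0}\le C/n$, with $C$ independent of $N_0$. So
for large $N_0$ the pair $(u^0,R^0)$ satisfies \eqref{e:hyp} with
$(N,\sigma)=(N_0,\sigma_0)$. It is supported in $[2,3]$.

\textbf{Step 3. Iteration.}
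Given $(u^q,R^q)$, apply Proposition \ref{p:main} with
$(N,\sigma)=(N_q,\sigma_q)$ to obtain $(u^{q+1},R^{q+1})$. By the last inequality
in \eqref{e:par}, this pair is supported in $[\frac32,\frac72]$, and
$\|u^{q+1}-u^0\|_0\le\frac12$. Thus $\|u^{q+1}\|_0\le3$. By \eqref{e:norm},
\eqref{e:concl} and \eqref{e:par},
\[
[u^{q+1}]_{\sigma_{q+1}}\le\frac{\tau_q}{\sigma_{q+1}}\cdot\frac{A+1}{N_q}
\le N_{q+1}^{-1},\qquad
\|R^{q+1}\|_{\sigma_{q+1}}\le AN_q^{-3}\le N_{q+1}^{-2}.
\]
So the iteration continues indefinitely. The $u^q$ converge uniformly to some $u$
supported in $[\frac32,\frac72]$, and $R^q\to0$ uniformly. Hence $u$ solves
\eqref{e:red}.

\textbf{Step 4. Regularity and dependence on $z$.}
The increment $d_q=u^{q+1}-u^q$ satisfies $\|d_q\|_{\tau_q}\le AN_q^{-1}$. For
any two space-time points $P,P'$ this gives
\[
|d_q(P)-d_q(P')|\le2AN_q^{-1}\min\{1,\tau_q^3|P-P'|\}
\le2AN_q^{-1}\tau_q^\beta\,|P-P'|^{\beta/3}.
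\]
If $P$ and $P'$ differ only in $z$, then $\tau_q^3$ can be replaced by $\tau_q$,
and the bound becomes $2AN_q^{-1}\tau_q^\beta|P-P'|^\beta$. The series
$\sum_qN_q^{-1}\tau_q^\beta$ converges, because $\tau_q\le2N_q^{s+3}$ and
$\beta(s+3)<1$. Thus $u\in C^{\beta/3}\cap C_z^\beta$, and Lemma \ref{l:red}
gives a solution of \eqref{e:B} with the stated regularity and support. At
$t=\frac52$ we have $|\theta-\cos(ny+z)|\le\frac12$, $v_1=\theta$ and
$v_3=\frac52\theta$. This proves the assertion about signs.
\end{proof}

\subsection{Outline of the construction}

Up to a function of time, $-R$ is a sum of three terms $\rho\,k\otimes k$ with
$\rho\ge0$. The next lemma produces one such term with a small error, and
Proposition \ref{p:main} follows by applying it three times.

\begin{lemma}[One step]\label{l:step}
Let $M\ge1$, let $\sigma\ge N\ge4$ be integers, and let $k=(1,\kappa)$ with
$\kappa\in\{-1,0,1\}$. Let $u$ and $\rho$ be smooth functions on $\R\times\T^3$
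with values in $\R^2$ and $[0,\infty)$. Suppose that $\rho$ is supported in
$J\subset[0,5]$ and that
\begin{equation}\label{e:stephyp}
\|u\|_0\le M,\qquad [u]_\sigma\le MN^{-1},\qquad \|\rho\|_\sigma\le MN^{-2}.
\end{equation}
Then there are a smooth $\R^2$-valued function $w$ and a smooth symmetric
matrix-valued function $E$ on $\R\times\T^3$, supported in $J^{1/N}$, such that
$D\cdot w=0$,
\begin{equation}\label{e:stepeq}
(\partial_t-\partial_{zz})w+D\cdot(u\otimes w+w\otimes u+w\otimes w)
=D\cdot(\rho\,k\otimes k+E),
\end{equation}
and, with $C$ depending only on $M$,
\begin{equation}\label{e:stepest}
\|w\|_{N\sigma}\le CN^{-1},\qquad \|E\|_{N\sigma}\le CN^{-3}.
\end{equation}
\end{lemma}

Section \ref{s:pre} collects two identities and the rules for differentiating a
wave. Lemma \ref{l:step} is proved in Sections \ref{s:con} and \ref{s:est}, which
contain the construction and the estimates. Section \ref{s:prop} proves
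Proposition \ref{p:main}.

\section{Preliminaries}\label{s:pre}

\subsection{Decomposition of a symmetric matrix}

Let $k_1=(1,0)$, $k_2=(1,1)$ and $k_3=(1,-1)$. Every symmetric $2\times2$ matrix
satisfies
\begin{equation}\label{e:dec}
R=\sum_{i=1}^3r_i\,k_i\otimes k_i,\qquad
r_1=R_{11}-R_{22},\quad
r_2=\frac{R_{22}+R_{12}}2,\quad
r_3=\frac{R_{22}-R_{12}}2 .
\end{equation}

\subsection{The operator $\cS$}

For a smooth $f=(f_1,f_2)$ define the symmetric matrix
\[
\cS f=\begin{pmatrix}0&D_2f_1\\ D_2f_1&D_2f_2-D_1f_1\end{pmatrix}.
\]
Since $D_1$ and $D_2$ commute,
\begin{equation}\label{e:S}
D\cdot\cS f=\partial_{yy}f .
\end{equation}

\subsection{Waves}

From here to the end of Section \ref{s:est} we work under the hypotheses of
Lemma \ref{l:step}, and constants $C$ depend only on $M$. Define the integers
\begin{equation}\label{e:freq}
\nu=N\sigma,\qquad \mu=N\sigma^3,\qquad \lambda=\nu^3;
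\qquad\text{then}\qquad \nu^2\le\mu=N^{-2}\lambda .
\end{equation}

An \emph{amplitude of size $\delta$} is a smooth, possibly complex, function $B$
on $\R^4$ that vanishes for $|t|\ge6$ and satisfies
\[
\|\nabla_{t,x,y}^{\,j}\partial_z^{\,m}B\|_0\le C_{j,m}\,\delta\,\mu^j\nu^m
\qquad(j,m\ge0),
\]
where $C_{j,m}$ depends only on $j$, $m$ and $M$. By the Leibniz rule, sizes
multiply when amplitudes are multiplied. A \emph{wave of size $\delta$} is a
function
\[
W=\re(Be^{i\phi}),
\]
where $B$ is an amplitude of size $\delta$ and the phase $\phi$ is a real linear
function of $(t,x,y)$ with $|\nabla\phi|\le C\lambda$ and
$|\partial_y\phi|\ge\lambda$. For vectors and matrices these terms are understood
componentwise.

\begin{lemma}\label{l:wave}
Let $W$ be a wave of size $\delta$ with phase $\phi$, and let
$\omega=\partial_y\phi$. Let $Y=a\partial_t+c\cdot D$, where $a\in\R$ and
$c\in\R^2$ are constants with $|a|+|c|\le C$. Then $\|W\|_\nu\le C\delta$, and
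the following are waves with phase $\phi$:
\begin{itemize}
\item[(a)] $YW$, of size $\lambda\delta$, and hence $\cS W$, of size
$\lambda\delta$, if $W$ is $\R^2$-valued;
\item[(b)] $YW$, of size $\mu\delta$, if $Y\phi=0$;
\item[(c)] $\partial_{zz}W$, of size $\mu\delta$;
\item[(d)] $W+\omega^{-2}\partial_{yy}W$, of size $N^{-2}\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The phase does not depend on $z$. So $|\partial_zW|\le C\nu\delta$, while
$|\nabla_{t,x,y}W|\le C\lambda\delta=C\nu^3\delta$. This bounds $\|W\|_\nu$.
Since $|t|\le6$ on the support of $B$ and $\nu\le\nu^2\le\mu$, both $YB$ and
$\partial_{zz}B$ are amplitudes of size $\mu\delta$. Also, $Y\phi$ is a constant
of modulus at most $C\lambda$. The amplitudes of $YW$, $\partial_{zz}W$ and
$W+\omega^{-2}\partial_{yy}W$ are
\[
YB+i(Y\phi)B,\qquad \partial_{zz}B,\qquad
2i\omega^{-1}\partial_yB+\omega^{-2}\partial_{yy}B .
\]
As $\mu/|\omega|\le\mu/\lambda=N^{-2}$, the four claims follow.
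\end{proof}

\section{The construction of $w$ and $E$}\label{s:con}

We regard $u$ and $\rho$ as functions on $\R^4$ that are periodic in space.

\subsection{Partition of unity}

Fix a real $\zeta\in C_c^\infty((-\pi,\pi))$ with
$\sum_{j\in\Z}\zeta(\,\cdot-\pi j)^2=1$. For $l=(l_0,l_1,l_2,l_3)\in\Z^4$ put
\begin{align*}
P_l&=\pi\Big(\frac{l_0}\mu,\frac{l_1}\mu,\frac{l_2}\mu,\frac{l_3}\nu\Big),\\
\chi_l&=\zeta(\mu t-\pi l_0)\,\zeta(\mu x-\pi l_1)\,
\zeta(\mu y-\pi l_2)\,\zeta(\nu z-\pi l_3).
\end{align*}
Then $\sum_l\chi_l^2=1$. The support of $\chi_l$ lies in the open box $Q_l$ with
centre $P_l$ and half-sides $\pi/\mu,\pi/\mu,\pi/\mu,\pi/\nu$. If two distinct
boxes meet, their indices lie in different classes of $\Z^4/2\Z^4$. In
particular, each point lies in at most $16$ boxes.

Number these classes from $1$ to $16$, and let $\lambda_l$ be $\lambda$ times the
number of the class of $l$. Then $\lambda\le\lambda_l\le16\lambda$, and
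\begin{equation}\label{e:sep}
|\lambda_l-\lambda_{l'}|\ge\lambda\qquad
\text{if }l\ne l'\text{ and }Q_l\cap Q_{l'}\ne\emptyset .
\end{equation}

\subsection{The perturbation}

Let $\xi=(-\kappa,1)$ and define
\[
c_l=u(P_l),\qquad b_l=\sqrt{2\rho(P_l)}\,\chi_l,\qquad
\phi_l=\lambda_l\,\xi\cdot\big((x,y)-tc_l\big).
\]
Both $c_l$ and $\sqrt{2\rho(P_l)}$ are constants. Since $\pi/\mu\le1/N$, every
$b_l$ is supported in $J^{1/N}$. By \eqref{e:stephyp}, $b_l$ is an amplitude of
size $N^{-1}$ and $|\nabla\phi_l|\le C\lambda$. From $D\phi_l=\lambda_l\xi$ we get
\begin{equation}\label{e:phase}
\partial_y\phi_l=\lambda_l,\qquad D^\perp\phi_l=\lambda_lk,\qquad
k\cdot D\phi_l=0,\qquad(\partial_t+c_l\cdot D)\phi_l=0 .
\end{equation}
Now set
\begin{equation}\label{e:w}
U_l=\lambda_l^{-1}D^\perp(b_l\sin\phi_l),\qquad
w_l=-\lambda_l^{-2}\partial_{yy}U_l,\qquad w=\sum_lw_l .
\end{equation}
Then $D\cdot w_l=0$ for every $l$. The main part of $w$ will be $hk$, where
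\[
h=\sum_lb_l\cos\phi_l .
\]
By the product formula for cosines,
\begin{equation}\label{e:h2}
h^2=\sum_l\rho(P_l)\chi_l^2+H,\qquad H=\sum_\alpha W_\alpha,\qquad
W_\alpha=\tfrac12b_lb_{l'}\cos(\phi_l\pm\phi_{l'}).
\end{equation}
Here $\alpha$ runs over the triples $(l,l',\pm)$ with
$Q_l\cap Q_{l'}\ne\emptyset$, except those of the form $(l,l,-)$. Put
\[
\omega_\alpha=\lambda_l\pm\lambda_{l'},\qquad
G=-\sum_\alpha\omega_\alpha^{-2}W_\alpha .
\]
By \eqref{e:sep} we have $|\omega_\alpha|\ge\lambda$, so each $W_\alpha$ is a
wave of size $N^{-2}$.

\subsection{The new stress}

Let $L_l=\partial_t+c_l\cdot D-\partial_{zz}$. We define
$E=E_{\rm osc}+E_{\rm tr}+E_{\rm err}$, where
\begin{align*}
E_{\rm osc}&=(H-\partial_{yy}G)\,k\otimes k+\cS\big((k\cdot DG)\,k\big),\\
E_{\rm tr}&=-\sum_l\lambda_l^{-2}\,\cS(L_lU_l),\\
E_{\rm err}&=\sum_l\big[(u-c_l)\otimes w_l+w_l\otimes(u-c_l)\big]
+\sum_l\big(\rho(P_l)-\rho\big)\chi_l^2\,k\otimes k\\
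&\qquad+\big(w\otimes w-h^2\,k\otimes k\big).
\end{align*}
All three matrices are symmetric. Since
$D\cdot(\partial_{yy}G\;k\otimes k)=\partial_{yy}\big((k\cdot DG)k\big)$,
identity \eqref{e:S} gives
\[
D\cdot E_{\rm osc}=D\cdot(H\,k\otimes k).
\]
Since $L_l$ commutes with $\partial_y$ and $D\cdot w_l=0$, it also gives
\[
D\cdot E_{\rm tr}=\sum_lL_lw_l
=(\partial_t-\partial_{zz})w+D\cdot\sum_l(c_l\otimes w_l+w_l\otimes c_l).
\]
Finally, by \eqref{e:h2} and $\sum_l\chi_l^2=1$,
\[
E_{\rm err}=u\otimes w+w\otimes u+w\otimes w
-\sum_l(c_l\otimes w_l+w_l\otimes c_l)-(\rho+H)\,k\otimes k .
\]
Applying $D\,\cdot$ to the last identity and adding the previous two yields
\eqref{e:stepeq}.

All sums are locally finite, so $w$ and $E$ are smooth. They are supported in
$J^{1/N}$ because $\rho$ and the $b_l$ are. They are also periodic. Indeed, a
translation by $2\pi$ in $x$, $y$ or $z$ shifts one index of $l$ by the even
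integer $2\mu$ or $2\nu$. This preserves $\lambda_l$, $c_l$ and $\rho(P_l)$, and
changes the phases by multiples of $2\pi$. So the translation only permutes the
terms of each sum.

\section{Estimates on $w$ and $E$}\label{s:est}

It remains to prove \eqref{e:stepest}; recall that $N\sigma=\nu$. In each sum
over $l$ or $\alpha$, a given point lies in the supports of at most $2\cdot16^2$
terms. It is therefore enough to bound the terms uniformly.

\subsection{The perturbation}

By \eqref{e:phase},
\[
U_l=b_l\cos\phi_l\;k+\lambda_l^{-1}\sin\phi_l\;D^\perp b_l .
\]
The first term is a wave of size $N^{-1}$, and the second is a wave of size
$\lambda^{-1}\mu N^{-1}=N^{-3}$. By Lemma \ref{l:wave}(d), $U_l-w_l$ is also a
wave of size $N^{-3}$. Hence
\begin{equation}\label{e:west}
\|h\|_\nu+\|w\|_\nu+\sup_l\|w_l\|_\nu\le CN^{-1},\qquad
\|w-hk\|_\nu\le CN^{-3}.
\end{equation}

\subsection{The oscillation part}

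By Lemma \ref{l:wave}(d), the terms of
\[
H-\partial_{yy}G=\sum_\alpha\big(W_\alpha+\omega_\alpha^{-2}\partial_{yy}W_\alpha\big)
\]
are waves of size $N^{-4}$. By \eqref{e:phase} and Lemma \ref{l:wave}(b),
$k\cdot DW_\alpha$ is a wave of size $\mu N^{-2}$. Part (a) then shows that
$\omega_\alpha^{-2}\cS\big((k\cdot DW_\alpha)k\big)$ has size
$\lambda^{-1}\mu N^{-2}=N^{-4}$. Thus
\[
\|E_{\rm osc}\|_\nu\le CN^{-4}.
\]

\subsection{The transport part}

By \eqref{e:phase} and Lemma \ref{l:wave}(b),(c), $L_lU_l$ is a wave of size
$\mu N^{-1}$. By part (a), $\lambda_l^{-2}\cS(L_lU_l)$ has size
$\lambda^{-1}\mu N^{-1}=N^{-3}$. Thus
\[
\|E_{\rm tr}\|_\nu\le CN^{-3}.
\]

\subsection{The error part}

For smooth $f$, the mean value theorem gives on $Q_l$
\[
|f-f(P_l)|\le C\big(\mu^{-1}\|\nabla_{t,x,y}f\|_0+\nu^{-1}\|\partial_zf\|_0\big)
=CN^{-1}[f]_\sigma .
\]
Also $[f]_\nu\le N^{-1}[f]_\sigma$ by \eqref{e:norm}. So for every smooth $F$
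whose support lies in $Q_l$,
\[
\big\|(f-f(P_l))F\big\|_\nu\le CN^{-1}[f]_\sigma\|F\|_\nu .
\]
We use this with $(f,F)=(u,w_l)$ and with $(f,F)=(\rho,\chi_l^2)$. By
\eqref{e:stephyp}, \eqref{e:west} and $\|\chi_l^2\|_\nu\le C$, the two sums in
$E_{\rm err}$ have norm at most $CN^{-3}$. The remaining term equals
$(w-hk)\otimes w+hk\otimes(w-hk)$. Its norm is at most $CN^{-4}$, by
\eqref{e:norm} and \eqref{e:west}. Thus
\[
\|E_{\rm err}\|_\nu\le CN^{-3}.
\]
This proves \eqref{e:stepest} and completes the proof of
Lemma \ref{l:step}.\qed

\section{Proof of Proposition \ref{p:main}}\label{s:prop}

\begin{proof}
Choose a smooth function $\eta(t)$ supported in $I^{1/N}$, with $0\le\eta\le1$,
$\eta=1$ on $I$ and $|\eta'|\le2N$. Then $\|\eta\|_\sigma\le2$. The coefficients
$r_i$ of $R$ in \eqref{e:dec} are supported in $I$ and satisfy
$\|r_i\|_\sigma\le2N^{-2}$. Hence the functions
\[
\rho_i=2N^{-2}\eta-r_i\qquad(i=1,2,3)
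\]
are nonnegative, are supported in $J=I^{1/N}\subset[0,5]$, and satisfy
$\|\rho_i\|_\sigma\le6N^{-2}$. Since $D\eta=0$,
\begin{equation}\label{e:cancel}
D\cdot\Big(R+\sum_{i=1}^3\rho_i\,k_i\otimes k_i\Big)=0 .
\end{equation}

Put $u^{(0)}=u$. For $i=1,2,3$ in turn, apply Lemma \ref{l:step} to $u^{(i-1)}$,
$\rho_i$ and $k_i$, with $N^{i-1}\sigma$ in place of $\sigma$. Call the result
$(w^{(i)},E^{(i)})$, and set $u^{(i)}=u^{(i-1)}+w^{(i)}$. Hypothesis
\eqref{e:stephyp} holds in the first application with $M=6$. If it holds in one
application with constant $M$, then by \eqref{e:norm} and \eqref{e:stepest} it
holds in the next with constant $M+C(M)$. There is therefore an absolute constant
$C_*$ such that
\[
\|w^{(i)}\|_{N^3\sigma}\le C_*N^{-1},\qquad
\|E^{(i)}\|_{N^3\sigma}\le C_*N^{-3}\qquad(i=1,2,3).
\]

Let $\tilde u=u^{(3)}$ and $\tilde R=E^{(1)}+E^{(2)}+E^{(3)}$. Adding the three
identities \eqref{e:stepeq} to \eqref{e:stress} and using \eqref{e:cancel}, we
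see that $(\tilde u,\tilde R)$ is an approximate solution. It is supported in
$J^{1/N}=I^{2/N}$ and satisfies \eqref{e:concl} with $A=3C_*$.
\end{proof}

\end{document}
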